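\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Maximal theorem for higher order strings]{Maximal theorem for higher order strings with arbitrary mass and pointwise convergence of smoothing splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
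We study the operator of order $2m$ defined by the form $\int|g^{(m)}|^2w\,dx$ in $L^2(\mu)$, where $\mu$ is an arbitrary Radon measure on the line and $w$ is an $A_2$ weight. We prove that the maximal functions of its resolvent and of its semigroup are bounded in $L^2(\mu)$, with a constant that does not depend on $\mu$. For $m=1$ this is Stein's maximal theorem. For $m\ge2$ there is no positivity to rely on. As a consequence, smoothing splines are pointwise consistent for every design distribution on an interval.

Two examples mark the limits of the result. Almost everywhere convergence can fail for a function lying in all $L^p$, $p<2$, and the maximal inequality fails for general pentadiagonal matrices.

The proof combines a Bellman function with a parameter with local polynomial approximation.
\end{abstract}

\maketitle

\section{Introduction}

Stein's maximal theorem \cite{St} says that the maximal function of a symmetric diffusion semigroup is bounded in $L^p$, $1<p<\infty$. It needs no geometric assumptions. In particular it applies to the string operator $-\frac{d}{d\mu}\frac{d}{dx}$, however singular the mass distribution $\mu$ is.

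The theorem has been extended in many directions, see for example \cite{LX}, \cite{CD}. These extensions use domination by a positive contraction, or information about the semigroup in $L^p$ for $p\ne2$. Self-adjointness alone is not enough, as Burkholder showed in \cite{Bu}.

Here we ask whether the theorem survives for strings of higher order. The basic example is a beam with an arbitrary mass distribution $\mu$. Its resolvent sends $f$ to the minimizer of
\[
\int|f-g|^2d\mu+t\int|g''|^2dx ,
\]
which is the cubic smoothing spline of $f$ with design measure $\mu$, see \cite{Wa}. The spectra of such operators have been studied for general measures, see \cite{KN} and the references there, but we know of no result on pointwise convergence in this generality.

The same question comes up in statistics. Kernel and nearest neighbor regression estimates converge almost everywhere for every design distribution \cite{De}, \cite{GKP}. This property is called universal pointwise consistency \cite[Chapter 25]{GKKW}, and its proofs use positivity of the averaging weights. For smoothing splines and kernel ridge regression, distribution free consistency is known in the mean \cite{KK}, \cite{CS}. The pointwise results that we know assume that the regression function is smooth \cite{TJ}, or also that the design has a density bounded above and below \cite{EL}.

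We prove that the maximal inequality holds in $L^2(\mu)$ for every order and every measure. We deduce that smoothing splines on an interval are universally pointwise consistent, and that so is ridge regression with a Mat\'ern kernel of half-integer order.

There are several reasons to expect a negative answer.

First, the general theory of kernel methods cannot give the result. Rearrange the real trigonometric system $(\phi_n)$ so that the partial sums $S_nf$ of some $f\in L^2$ diverge almost everywhere (Kolmogorov and Zahorski, see \cite{Ol}), and put $L\phi_n=4^n\phi_n$. Then $L^{-1}$ has a continuous kernel, and $\sum_n\|(I+4^{-n}L)^{-1}f-S_nf\|^2<\infty$. So the resolvents diverge almost everywhere.

Second, $L^2$ is the only space available. We show in Section \ref{s:Lp} that for $m\ge2$ convergence can fail for $f\in\bigcap_{p<2}L^p(\mu)$. This leaves no room for interpolation or for a Calder\'on--Zygmund decomposition.

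Third, locality of the operator is not enough. The maximal inequality holds uniformly for non-negative tridiagonal matrices, which are the discrete strings. The discrete beam is pentadiagonal, and we show in Section \ref{s:penta} that for general pentadiagonal matrices the inequality is false.

Our main tool is a ``Bellman function with a parameter''. Following a suggestion of F.~Nazarov, Culiuc and Treil \cite{CT} used it to prove the Carleson embedding theorem with matrix weights; a similar argument appears earlier in \cite{NPTV}. One perturbs the measure by a parameter $s>0$, obtains the estimate for the perturbed problem by telescoping, and returns to $s=0$ because everything is a rational function of $s$ of bounded degree.

In our problem there is no filtration, and the dependence on $s$ is not rational of bounded degree. We show that it is so locally, on suitably chosen intervals, up to errors that the same Bellman function controls. The choice of the intervals is in the spirit of the partitions of Birman and Solomyak \cite{BS}. It uses the zeros of orthogonal polynomials, and we do not treat functions of several variables.

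\section{Setup}

All functions are real valued. Fix an integer $m\ge1$, and let $\cP$ be the space of polynomials of degree less than $m$. Let $\mu$ be a Radon measure on $\R$. To avoid trivial cases we always assume that its support contains at least $m$ points. We write $\|\cdot\|$ and $\La\cdot,\cdot\Ra$ for the norm and the inner product of $L^2(\mu)$.

Let $w$ be a weight on $\R$ and put $\sigma=w^{-1}$. We write $w(E)=\int_Ew\,dx$, and similarly for $\sigma$. We assume that
\[
[w]_{A_2}:=\sup_B|B|^{-2}w(B)\sigma(B)<\infty ,
\]
where the supremum is over all bounded intervals. The reader interested only in splines can take $w\equiv1$. By the reverse H\"older inequality \cite[Chapter IV]{GR} there are $C$ and $\eta\in(0,1]$, depending only on $[w]_{A_2}$, such that
\begin{equation}\label{Ainf}
\sigma(E)\le C\,(|E|/|B|)^\eta\,\sigma(B)\qquad\text{for all measurable } E\subset B .
\end{equation}
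In particular $\sigma(\R)=\infty$.

\subsection{The operator and its resolvent}
Put
\[
\cE(g,v)=\int_\R g^{(m)}v^{(m)}w\,dx,\qquad\cE(g)=\cE(g,g).
\]
Let $\cH$ be the space of all $g\in C^{m-1}(\R)$ such that $g^{(m-1)}$ is locally absolutely continuous and $\|g\|_\cH^2:=\|g\|^2+\cE(g)<\infty$.

On a large enough interval $I$ the $L^2(I,\mu)$ norm is a norm on $\cP$. Moreover, $\int_I|g^{(m)}|\,dx\le\sigma(I)^{1/2}\cE(g)^{1/2}$ for every interval $I$. By Taylor's formula it follows that $\cH$ is a Hilbert space, that point evaluations are continuous on it, and that its bounded subsets are locally equicontinuous.

Let $f\in L^2(\mu)$, $t>0$, and let $\omega$ be a Borel function with $1\le\omega\le2$. We denote by $R_t^\omega f$ the unique minimizer in $\cH$ of
\[
\int|f-g|^2\omega\,d\mu+t\,\cE(g).
\]
The function $g=R_t^\omega f$ is determined by the equation
\begin{equation}\label{Euler}
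\int(f-g)\,v\,\omega\,d\mu=t\,\cE(g,v)\qquad\forall v\in\cH .
\end{equation}
If $\omega\equiv1$ we write $R_t$. When $\mu$ has compact support, \eqref{Euler} defines $R_tf$ for all $f\in L^1(\mu)$.

In $L^2(\mu)$ we have $R_t=(I+tL)^{-1}$, where $L\ge0$ is the self-adjoint operator of the closed, densely defined form
\[
u\mapsto\min\{\cE(g):g\in\cH,\ g=u\ \ \mu\text{-a.e.}\}.
\]
Formally, $Lg=(-1)^m\frac{d}{d\mu}\bigl(wg^{(m)}\bigr)^{(m-1)}$. The maps $t\mapsto R_tf$ and $t\mapsto e^{-tL}f=R_1(I+L)e^{-tL}f$ are smooth on $(0,\infty)$ with values in $\cH$. So these functions, and their derivatives in $t$, are defined at every point.

\subsection{An elementary estimate}
If $F\in C^1(0,\infty)$, then
\begin{equation}\label{Sob}
\sup_{t>0}|F(t)|^2\le\int_0^\infty\bigl(|F(t)|^2+|tF'(t)|^2\bigr)\frac{dt}t .
\end{equation}
Also, $F(t)\to0$ as $t\to0$ whenever the integral over $(0,1)$ is finite. Both facts are the Sobolev embedding in the variable $\log t$.

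\section{Main result}

\begin{thm}\label{t:main}
Let $m\ge1$, let $w\in A_2$, and let $\mu$ be a Radon measure on $\R$. Then for all $f\in L^2(\mu)$
\begin{equation}\label{main}
\Bigl\|\sup_{t>0}|R_tf|\Bigr\|+\Bigl\|\sup_{t>0}|e^{-tL}f|\Bigr\|\le C\|f\| ,
\end{equation}
where $C$ depends only on $m$ and $[w]_{A_2}$. Moreover, $R_tf\to f$ and $e^{-tL}f\to f$ $\mu$-almost everywhere as $t\to0$.
\end{thm}

\begin{rem*}
For $w\equiv1$ the constant depends only on $m$. No doubling, absolute continuity or finiteness of $\mu$ is assumed.
\end{rem*}

In Sections \ref{s:proof}--\ref{s:local} the letter $C$ denotes constants depending only on $m$ and $[w]_{A_2}$.

\section{Proof of the main result}\label{s:proof}

\subsection{First reductions}
Let $\psi(u)=e^{-u}-(1+u)^{-1}$. By the spectral theorem,
\[
\int_0^\infty\bigl(\|\psi(tL)f\|^2+\|t\partial_t\psi(tL)f\|^2\bigr)\frac{dt}t\le C\|f\|^2 .
\]
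By \eqref{Sob} the maximal function of $\psi(tL)f$ is bounded in $L^2(\mu)$, and $\psi(tL)f\to0$ almost everywhere as $t\to0$. So it is enough to consider $R_t$.

If $f\in C_c^\infty(\R)$, then $\|f-R_tf\|^2+t\cE(R_tf)\le t\cE(f)$. Hence the functions $R_tf$, $t\le1$, are locally equicontinuous and converge to $f$ in $L^2(\mu)$. They therefore converge to $f$ at every point of $\supp\mu$. Such $f$ are dense, so almost everywhere convergence for all $f\in L^2(\mu)$ follows from \eqref{main}.

Put $t_j=2^{-j}$, $j\in\mathbb Z$. By the Cauchy--Schwarz inequality on each interval $[t_{j+1},t_j]$,
\[
\sup_{t>0}|R_tf|\le\sup_j|R_{t_j}f|+\Bigl(\int_0^\infty|t\partial_tR_tf|^2\frac{dt}t\Bigr)^{1/2}.
\]
By the spectral theorem the norm of the last term is at most $\|f\|$. By monotone convergence we may restrict $j$ to a finite range $j_0\le j\le j_1$, and the integration to a compact set $K$. We then split $K$ according to where the maximum is attained. It remains to prove that
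\begin{equation}\label{goal}
\sum_{j=j_0}^{j_1}\int_{E_j}|f-R_{t_j}f|^2d\mu\le C\|f\|^2
\end{equation}
for arbitrary disjoint Borel sets $E_j\subset K$.

\subsection{The perturbed problem}
Fix $f$ and the sets $E_j$. For $0\le s\le1$ define
\[
F_j=\bigcup_{l\ge j}E_l,\qquad\omega_{j,s}=1+s\1_{F_j},\qquad g_{j,s}=R_{t_j}^{\omega_{j,s}}f .
\]
Thus $g_{j,0}=R_{t_j}f$.

\begin{lm}\label{l:bell}
For $0\le s\le1$
\[
s\sum_{j=j_0}^{j_1}\int_{E_j}|f-g_{j,s}|^2d\mu+\frac12\sum_{j=j_0}^{j_1}t_j\cE(g_{j,s})\le2\|f\|^2 .
\]
\end{lm}

For $s>0$ the first sum is of the kind we need, but at $s=0$ we get no information about it. The second sum is controlled for all $s$, including $s=0$. So we can afford any error of size $t_j\cE(g_{j,s})$.

\subsection{Reduction to local polynomial fits}
For an interval $B=(c-r,c+r)$ let $\frac12B=(c-r/2,c+r/2)$, and put
\[
\delta_B(x)=\Bigl(1-\frac{|x-c|}r\Bigr)_+,\qquad\chi_B(x)=\Bigl(1-\frac{|x-c|^2}{r^2}\Bigr)_+^{m+1}.
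\]
With $\theta=\eta/2$, where $\eta$ is from \eqref{Ainf}, define
\[
\|v\|_B^2=\int|v|^2\chi_B\,d\mu,\qquad\cE_B(g)=\int|g^{(m)}|^2\delta_B^\theta\,w\,dx .
\]
To each interval we attach a time $\tau(B)$:
\[
\tau(B)=\sigma(B)h(B),\qquad h(B)=\min\{\|P\|_B^2:P\text{ monic},\ \deg P=m-1\}.
\]
If $\tau(B)>0$, then $\|\cdot\|_B$ is a norm on $\cP$, since every non-zero $v\in\cP$ divides a monic polynomial of degree $m-1$. In this case $P_B^\omega f$ denotes the orthogonal projection of $f$ onto $\cP$ in $L^2(\omega\chi_B\,d\mu)$.

\begin{lm}\label{l:cover}
For every $t>0$ and every compact set $K$ there is a finite collection $\cC$ of intervals such that $\tau(B)=t$ for all $B\in\cC$, the intervals $\frac12B$ cover $K$, and
\[
\sum_{B\in\cC}\delta_B^\theta\le C\quad\text{on }\R .
\]
\end{lm}

\begin{lm}\label{l:local}
Let $\tau(B)=t>0$ and $1\le\omega\le2$. Then
\[
\|R_t^\omega f-P_B^\omega f\|_B^2\le C\,t\,\cE_B(R_t^\omega f).
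\]
\end{lm}

\begin{lm}\label{l:extra}
Let $\tau(B)>0$, let $F$ be a Borel set, and put $p_s=P_B^{1+s\1_F}f$. Let $s_k=k/(m+1)$. Then for every Borel set $E\subset B$
\[
\int_E|f-p_0|^2d\mu\le C\sum_{k=1}^{m+1}\int_E|f-p_{s_k}|^2d\mu .
\]
\end{lm}

We now deduce \eqref{goal} from these four lemmas. For each $j$ let $\cC_j$ be the collection from Lemma \ref{l:cover} with $t=t_j$. Split $E_j$ into disjoint Borel sets $E_{j,B}\subset\frac12B$, $B\in\cC_j$. Since $\chi_B\ge(3/4)^{m+1}$ on $\frac12B$, Lemma \ref{l:local} gives
\[
\int_{E_{j,B}}\bigl|g_{j,s}-P_B^{\omega_{j,s}}f\bigr|^2d\mu\le C\,t_j\cE_B(g_{j,s}),\qquad0\le s\le1 .
\]
Use this for $s=s_0=0$, then apply Lemma \ref{l:extra} with $F=F_j$, and then use it again for $s=s_1,\dots,s_{m+1}$. We get
\[
\int_{E_{j,B}}|f-g_{j,0}|^2d\mu\le C\sum_{k=1}^{m+1}\int_{E_{j,B}}|f-g_{j,s_k}|^2d\mu+C\sum_{k=0}^{m+1}t_j\cE_B(g_{j,s_k}).
\]
By Lemma \ref{l:cover} we have $\sum_{B\in\cC_j}\cE_B(g)\le C\cE(g)$. So, summing over $B$ and $j$,
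\[
\sum_j\int_{E_j}|f-g_{j,0}|^2d\mu\le C\sum_{k=1}^{m+1}\sum_j\int_{E_j}|f-g_{j,s_k}|^2d\mu+C\sum_{k=0}^{m+1}\sum_jt_j\cE(g_{j,s_k}).
\]
Since $s_k\ge1/(m+1)$ for $k\ge1$, Lemma \ref{l:bell} bounds the right side by $C\|f\|^2$. This is \eqref{goal}. \qed

\smallskip
Lemmas \ref{l:bell} and \ref{l:extra} are proved in Section \ref{s:bell}, and Lemmas \ref{l:cover} and \ref{l:local} in Section \ref{s:local}.

\section{The Bellman function and the return to $s=0$}\label{s:bell}

The two arguments of this section adapt those of \cite{CT}.

\subsection{Proof of Lemma \ref{l:bell}}
Put $F_{j_1+1}=\varnothing$, and for $j_0\le j\le j_1+1$ define
\[
\cB_j(s)=\min_{g\in\cH}\Bigl(\int|f-g|^2\omega_{j,s}\,d\mu+t_j\cE(g)\Bigr).
\]
Taking $g=0$ we see that $0\le\cB_j(s)\le2\|f\|^2$.

The minimum is attained at $g_{j,s}$. Use this function as a competitor for $\cB_{j+1}(s)$. Since $\omega_{j,s}-\omega_{j+1,s}=s\1_{E_j}$ and $t_j-t_{j+1}=t_j/2$, we get
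\[
\cB_j(s)-\cB_{j+1}(s)\ge s\int_{E_j}|f-g_{j,s}|^2d\mu+\frac12t_j\cE(g_{j,s}).
\]
The left side telescopes, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{l:extra}}
Consider $\cP$ as a subspace of $L^2(\chi_B\,d\mu)$, and let $A$ be the compression to $\cP$ of multiplication by $\1_F$. Then $0\le A\le I$. The normal equations for $p_s$ read
\[
(I+sA)p_s=p_0+sp',
\]
where $p'$ is the projection of $\1_Ff$ onto $\cP$.

Let $D(s)=\det(I+sA)$. Then $D(0)=1$ and $1\le D(s)\le2^m$ on $[0,1]$. By Cramer's rule $\Phi(s)=D(s)(f-p_s)$ is a polynomial in $s$ of degree at most $m$ with values in $L^2(E,\mu)$. By Lagrange's formula $\Phi(0)$ is a linear combination of $\Phi(s_1),\dots,\Phi(s_{m+1})$, with coefficients depending only on $m$. This gives the estimate. \qed

\section{Investigation of the local fits}\label{s:local}

\subsection{Preliminaries}
Let $B=(c-r,c+r)$. Replacing a zero of a monic polynomial $P$ by the nearest point of $\overline B$ does not increase $|P|$ on $B$. Hence
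\begin{equation}\label{zeros}
h(B)=\min_{z\in[-1,1]^{m-1}}\int\prod_{k=1}^{m-1}|x-c-rz_k|^2\,\chi_B\,d\mu .
\end{equation}

We will also need the estimate
\begin{equation}\label{sup}
h(B)\,r^{2-2m}\sup_B|v|^2\le C\|v\|_B^2,\qquad v\in\cP .
\end{equation}
After an affine change of variable we may assume that $B=(-1,1)$. Write $v=a\prod(x-z_k)$ and put $M=|a|\prod_{|z_k|>2}|z_k|$. Let $P$ be the product of the factors $x-z_k$ with $|z_k|\le2$, multiplied by the power of $x$ that makes its degree $m-1$. Then $P$ is real and monic, and on $B$
\[
2^{-m}M|P|\le|v|\le3^mM .
\]
This proves \eqref{sup}.

\subsection{Proof of Lemma \ref{l:cover}}
Fix the center $c$. By \eqref{zeros}, $h(B)$ is a continuous function of $r$. It is non-decreasing, because $\chi_B$ increases with $r$, and it is positive for large $r$. The factor $\sigma(B)$ increases continuously from $0$ to $\infty$. So every point is the center of an interval with $\tau(B)=t$.

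From these intervals choose a finite collection $\cC$, minimal with respect to inclusion, whose halves cover $K$. By minimality, no point belongs to more than two of the halves.

Fix a point $y$ that belongs to some interval of $\cC$. Let $B'\in\cC$ be a shortest interval containing $y$, and let $r'$ be its radius. Take any $B\in\cC$ containing $y$, of radius $r$, and put $\delta=\inf_{B'}\delta_B$.

If $\delta>0$, then $B'\subset B$. Since $\chi_B\ge\delta_B^{m+1}$, we also have $\chi_B\ge\delta^{m+1}\chi_{B'}$. Therefore
\[
t=\sigma(B)h(B)\ge\delta^{m+1}\sigma(B)h(B')=\delta^{m+1}\frac{\sigma(B)}{\sigma(B')}\,t .
\]
So in all cases $\delta\le C(r'/r)^{\eta/(m+1)}$, by \eqref{Ainf}. The function $\delta_B$ is Lipschitz with constant $1/r$, and hence
\[
\delta_B(y)\le\delta+2r'/r\le C(r'/r)^{\eta/(m+1)}.
\]

For each $\rho>0$, at most $12$ intervals of $\cC$ contain $y$ and have radius in $[\rho,2\rho)$. Indeed, their halves have length at least $\rho$, lie in $(y-3\rho,y+3\rho)$, and overlap at most twice. Taking $\rho=2^kr'$, $k\ge0$, we bound $\sum_B\delta_B(y)^\theta$ by a convergent geometric series. \qed

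\subsection{Proof of Lemma \ref{l:local}}
The time $\tau(B)$ is defined so that a direct and an inverse inequality hold simultaneously.

\subsubsection{The direct inequality}
We claim that for every $g\in\cH$ there is $P\in\cP$ with
\begin{equation}\label{Jackson}
\|g-P\|_B^2\le C\,t\,\cE_B(g).
\end{equation}
Let $P_0$ be an extremal polynomial from \eqref{zeros}; its zeros lie in $\overline B$. Let $P_1$, $\deg P_1\le m-2$, interpolate $g$ at these zeros, counted with multiplicity. (For $m=1$ we have $P_0=1$ and $P_1=0$.) By the remainder formula for interpolation, for $x\in B$
\[
g(x)-P_1(x)=\frac{g^{(m-1)}(\xi_x)}{(m-1)!}P_0(x)\qquad\text{for some }\xi_x\in\overline B .
\]
Take $P=P_1+g^{(m-1)}(c)P_0/(m-1)!$. Then $|g-P|\le|P_0|\int_B|g^{(m)}|\,dx$ on $B$, so
\[
\|g-P\|_B^2\le h(B)\Bigl(\int_B|g^{(m)}|\,dx\Bigr)^2\le h(B)\,\cE_B(g)\int_B\delta_B^{-\theta}\sigma\,dx .
\]
The set $\{x\in B:\delta_B\le2^{-k}\}$ has length $2^{-k}|B|$, and $\theta<\eta$. So by \eqref{Ainf} the last integral is at most $C\sigma(B)$. Since $h(B)\sigma(B)=t$, we get \eqref{Jackson}.

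\subsubsection{The inverse inequality}
For $v\in\cP$ the function $\chi_Bv$ is in $C^m$ and has compact support, so it belongs to $\cH$. We claim that
\begin{equation}\label{Bernstein}
t\int_B|(\chi_Bv)^{(m)}|^2\delta_B^{-\theta}w\,dx\le C\|v\|_B^2 .
\end{equation}
For $k\le m$ we have $|\chi_B^{(k)}|\le Cr^{-k}\delta_B$, and $|v^{(k)}|\le Cr^{-k}\sup_B|v|$ on $B$. Hence
\[
|(\chi_Bv)^{(m)}|\le Cr^{-m}\delta_B\sup_B|v| .
\]
By the $A_2$ condition, the left side of \eqref{Bernstein} is at most
\[
C\,h(B)\sigma(B)w(B)\,r^{-2m}\sup_B|v|^2\le C\,h(B)\,r^{2-2m}\sup_B|v|^2 .
\]
Now apply \eqref{sup}.

\subsubsection{Comparison of the two fits}
Let $g=R_t^\omega f$ and $p=P_B^\omega f$. Take $P$ from \eqref{Jackson} and put $v=p-P\in\cP$. By the definition of $p$, and by \eqref{Euler} with the test function $\chi_Bv$,
\begin{align*}
\|v\|_B^2&\le\int(p-P)v\,\omega\chi_B\,d\mu=\int(f-P)v\,\omega\chi_B\,d\mu\\
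&=t\,\cE(g,\chi_Bv)+\int(g-P)v\,\omega\chi_B\,d\mu .
\end{align*}
Apply the Cauchy--Schwarz inequality to both terms. By \eqref{Bernstein} and \eqref{Jackson} respectively, each of them is at most $C(t\cE_B(g))^{1/2}\|v\|_B$. So $\|v\|_B^2\le Ct\cE_B(g)$. Since $g-p=(g-P)-v$, the lemma is proved. \qed

\section{Two counterexamples}

\subsection{Divergence below $L^2$}\label{s:Lp}

\begin{thm}\label{t:Lp}
Let $m\ge2$ and $w\equiv1$. There are a compactly supported probability measure $\mu$ and a function $f\in\bigcap_{p<2}L^p(\mu)$ such that $\limsup_{t\to0}|R_tf|=\infty$ $\mu$-almost everywhere.
\end{thm}

\begin{proof}
For $0<\e\le1/2$ let $\nu_\e$ be the probability measure on the $m+1$ points $-\e,\e,1,\dots,m-1$ that has mass $\e^2$ at $1$ and equal masses at the other points. Let $\varphi_\e=\e^{-1}\1_{\{1\}}$. Its norm in $L^p(\nu_\e)$ is $\e^{2/p-1}$.

The orthogonal complement of $\cP$ in $L^2(\nu_\e)$ is spanned by the function
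\[
u(x)=\nu_\e(\{x\})^{-1}\prod_{y\ne x}(x-y)^{-1},
\]
where $y$ runs over the support. Up to constants depending on $m$, each of $|u(\pm\e)|$, $\|u\|$ and $|\La\varphi_\e,u\Ra|$ is comparable to $\e^{-1}$. So the projection of $\varphi_\e$ onto $\cP$ has absolute value at least $c=c(m)>0$ at the points $\pm\e$.

We will choose $\e_k,\rho_k\le2^{-k}$ inductively. Let $\xi_k$ be independent random variables with laws $\nu_{\e_k}$. Let $\mu$ be the law of $X=\sum_k\rho_k\xi_k$, and let $\mu_k$ be the law of $X_k=\sum_{l\le k}\rho_l\xi_l$. The numbers $\rho_k$ will decrease so fast that $X$ determines all $\xi_k$. Put
\[
f_k=k\,\varphi_{\e_k}(\xi_k),\qquad f=\sum_kf_k .
\]
Then $f\in L^p(\mu)$ for all $p<2$.

Suppose that $\mu_{k-1}$ and $\e_k$ are fixed. Let $\rho=\rho_k\to0$ and $t=\rho^{2m-3/2}$. The measure $\mu_k$ consists of clusters of diameter $O(\rho)$ around the atoms of $\mu_{k-1}$, and we identify $L^2(\mu_k)$ with the functions of $\xi_1,\dots,\xi_k$. We claim that its resolvent $R_t^{(k)}$ tends to the orthogonal projection onto the functions that belong to $\cP$ on each cluster.

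If $v$ is such a function, it is the restriction of some $g$ with $\cE(g)=O(\rho^{2-2m})$: multiply the polynomials by fixed cutoff functions. So $\|v-R_t^{(k)}v\|^2\le t\cE(g)=O(\rho^{1/2})$.

If $v$ is orthogonal to all such functions, then $|\La v,g\Ra|=O(\rho^{m-1/2})\cE(g)^{1/2}$ by Taylor's formula. For $g=R_t^{(k)}v$ we have $\|g\|^2+t\cE(g)=\La v,g\Ra$. Hence $\|g\|^2=O(\rho^{2m-1}/t)=O(\rho^{1/2})$, and the claim follows.

The functions $f_1,\dots,f_{k-1}$ are constant on the clusters. So we can fix $\rho_k$ such that, with $T_k=\rho_k^{2m-3/2}$,
\[
\bigl|R_{T_k}^{(k)}(f_1+\dots+f_k)(X_k)\bigr|\ge ck-1-(f_1+\dots+f_{k-1})\quad\text{when }\xi_k=\pm\e_k .
\]

Equation \eqref{Euler} is a coercive linear equation in the Sobolev space $H^m(-m,m)$, whose elements are Lipschitz. Passing from $\mu_k$ and $f_1+\dots+f_k$ to $\mu$ and $f$ changes its form and its right side by at most $C_k\sum_{l>k}(\rho_l+l\e_l)$ in norm. We take all later $\e_l,\rho_l$ so small that
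\[
\bigl|R_{T_k}f(X)-R_{T_k}^{(k)}(f_1+\dots+f_k)(X_k)\bigr|\le1 .
\]
Then $|R_{T_k}f(X)|\ge ck-2-f(X)$ whenever $\xi_k=\pm\e_k$. These events are independent and have probability at least $1/m$. So almost surely infinitely many of them occur.
\end{proof}

\subsection{Pentadiagonal matrices}\label{s:penta}
An irreducible tridiagonal matrix $L\ge0$ becomes the generator of a symmetric sub-Markov semigroup after a change of signs and a conjugation by its ground state. So \eqref{main} holds for all tridiagonal $L\ge0$ with an absolute constant. This is no longer true with two more diagonals.

\begin{thm}\label{t:penta}
For every integer $J\ge1$ there are a real positive definite pentadiagonal matrix $L$ and a unit vector $f$ such that
\[
\sum_i\sup_{t>0}\bigl|\bigl((I+tL)^{-1}f\bigr)_i\bigr|^2\ge J/5 .
\]
\end{thm}

We first construct increasing projections with a large maximal function on a tree, and then arrange the tree along a line.

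\subsubsection{Projections on a tree}
Put $N=32J^2+1$ and $\alpha^2=8J$. Let $\cT$ be the rooted tree of depth $J$ in which every vertex other than a leaf has $N$ ordered children. Let $o$ be the root, and let $\cT_v$ consist of $v$ and its descendants. We write $\prec$ for the depth first order, in which a vertex precedes its descendants. In $\ell^2(\cT)$, with the standard basis $(e_v)$, define
\[
r_v=\alpha e_v+\sum_{c\text{ child of }v}e_c,\qquad U_v=\spn\{r_u:u\prec v\},\qquad f=e_o .
\]
Note that $\spn\{r_u:u\in\cT_v\}=\ell^2(\cT_v)$.

Let $q_v$ be the projection of $e_v$ onto $U_v^\perp$. The coordinate vectors of the proper descendants of $v$ are orthogonal to $U_v$, to $q_v$ and to $f$. So the projection of $f$ onto $(U_v+\ell^2(\cT_v))\ominus U_v$ has squared norm
\[
a_v:=\La f,q_v\Ra^2/\|q_v\|^2 .
\]

Call a vertex \emph{good} if it is the root, or if it is a child of a good vertex and is neither its first nor its last child. For good $v$ we have $1/2\le\|q_v\|^2\le1$. Indeed, $q_o=e_o$, and if $v'$ is the next sibling of $v$, then $e_v-e_{v'}\perp U_v$.

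Let $v$ be good, with children $c_1,\dots,c_N$, and put $\gamma=\alpha^2\|q_v\|^2\in[4J,8J]$. For $1\le i\le N$
\[
\bigl(U_{c_i}+\ell^2(\cT_{c_i})\bigr)\ominus U_v=\bigoplus_{k\le i}\ell^2(\cT_{c_k})\ \oplus\ \R\Bigl(\alpha q_v+\sum_{k>i}e_{c_k}\Bigr).
\]
The projection of $f$ onto this space has squared norm $\gamma a_v/(\gamma+N-i)$. Since $U_{c_{i+1}}=U_{c_i}+\ell^2(\cT_{c_i})$, it follows that
\[
\sum_{i=2}^{N-1}a_{c_i}=\Bigl(\frac\gamma{\gamma+1}-\frac\gamma{\gamma+N-1}\Bigr)a_v\ge\Bigl(1-\frac1{2J}\Bigr)a_v .
\]
As $a_o=1$, the sum of $a_v$ over the good vertices of any given depth is at least $1/2$.

Number the leaves $l=1,\dots,n_0$ in the order $\prec$, and let $V_l=\spn\{r_u:u\preceq l\}$. If $v\ne o$ is good, then it is immediately preceded by a leaf $l$, so $U_v=V_l$. Writing $P_V$ for the orthogonal projection onto $V$, we get
\[
|(P_{V_l}f)(v)|^2=\La f,e_v-q_v\Ra^2=a_v\|q_v\|^2\ge a_v/2 .
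\]
Summing over the depths $1,\dots,J$ gives
\begin{equation}\label{tree}
\sum_{v\in\cT}\max_l|(P_{V_l}f)(v)|^2\ge J/4 .
\end{equation}

\subsubsection{One vector for each depth}
Let $l_d$ be the ancestor of depth $d$ of the leaf $l$, so that $l_J=l$. Let $Z_l$ be the set of vertices $u$ such that $u\prec l_d$, where $d$ is the depth of $u$. The sets $Z_l$ increase with $l$ and are closed under passing to descendants. We have
\[
V_l=\ell^2(Z_l)+\spn\{r_{l_0},\dots,r_{l_J}\},
\]
and the vectors $r_{l_d}$ are linearly independent modulo $\ell^2(Z_l)$.

Let $k(u)$ be the position of $u$ among the vertices of its depth. For $0<\kappa<1$ put
\[
\beta_d=\sum_{u\text{ of depth }d}\kappa^{k(u)}r_u,\qquad V_l^\kappa=\ell^2(Z_l)+\spn\{\beta_0,\dots,\beta_J\}.
\]
Modulo $\ell^2(Z_l)$ we have $\kappa^{-k(l_d)}\beta_d=r_{l_d}+O(\kappa)$. Hence $P_{V_l^\kappa}\to P_{V_l}$ as $\kappa\to0$.

\subsubsection{Passing to a line}
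Renumber the vertices as $1,\dots,n$, first by depth and then by position. Put
\[
y_0=\beta_0+\beta_2+\cdots,\qquad y_1=\beta_1+\beta_3+\cdots,\qquad\phi_{i,p}=\1_{[1,i]}\,y_p .
\]
The vector $\beta_d$ is supported at depths $d$ and $d+1$, so the terms of each sum have disjoint supports.

If $i$ is the last vertex of depth $\min(d+1,J)$ and $p\equiv d\pmod2$, then $\phi_{i,p}=\beta_d+\beta_{d-2}+\cdots$. These vectors span $\spn\{\beta_0,\dots,\beta_J\}$.

If $i$ has depth $d$ and $p\equiv d\pmod2$, then modulo this span $\phi_{i,p}$ equals $\alpha\sum\kappa^{k(u)}e_u$, the sum being over the vertices $u\le i$ of depth $d$. The set $Z_l$ meets each depth in an initial segment. Therefore there are index sets $\cA_1\subset\dots\subset\cA_{n_0}$ such that
\[
V_l^\kappa=\spn\{\phi_{i,p}:(i,p)\in\cA_l\}.
\]

Put $c_{i,p}=\Lambda^{-2l}$ if $l$ is the first index with $(i,p)\in\cA_l$, and $c_{i,p}=\Lambda^{-2n_0-2}$ if there is no such index. Let $T=\sum c_{i,p}\,\phi_{i,p}\phi_{i,p}^{\top}$. For $t=\Lambda^{-2l-1}$ the matrix $T/t$ is the sum of two non-negative matrices. The first has range $V_l^\kappa$ and is at least $c\Lambda P_{V_l^\kappa}$, with $c>0$ independent of $\Lambda$. The second has norm $O(1/\Lambda)$. Hence
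\[
T(T+\Lambda^{-2l-1})^{-1}\to P_{V_l^\kappa}\qquad\text{as }\Lambda\to\infty .
\]

In $\R^n\otimes\R^2$ let $z_{i,p}=\1_{[1,i]}\otimes e_p$ and $G=\sum c_{i,p}\,z_{i,p}z_{i,p}^\top$. Then
\[
\La G^{-1}u,u\Ra=\sum_{i,p}c_{i,p}^{-1}(u_{i,p}-u_{i+1,p})^2,\qquad u_{n+1,p}:=0,
\]
so $G^{-1}$ is block tridiagonal with $2\times2$ blocks.

Let $\nu_i=(y_0(i),y_1(i))\ne0$. Let $M_\delta$ be the block diagonal matrix whose $i$th block has columns $\nu_i$ and $\delta\nu_i^\perp$. Then $T_\delta:=M_\delta^\top GM_\delta\to T\oplus0$ as $\delta\to0$. For $\delta>0$ the matrix $L=T_\delta^{-1}$ is positive definite and block tridiagonal, and $(I+tL)^{-1}=T_\delta(T_\delta+t)^{-1}$.

Choose $\kappa$, then $\Lambda$, and then $\delta$. By \eqref{tree} we can arrange that
\[
\sum_i\sup_{t>0}\bigl|\text{$i$th block of }(I+tL)^{-1}(f\oplus0)\bigr|^2\ge J/5 .
\]
Finally, change the orthonormal basis in each block in turn so that the blocks above the diagonal become lower triangular. This makes $L$ pentadiagonal and does not change the last sum. That sum is at most the one in Theorem \ref{t:penta}. \qed

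\section{Pointwise consistency of smoothing splines}

Let $(X,Y),(X_1,Y_1),\dots$ be independent and identically distributed, with $X\in[0,1]$ and $|Y|\le1$. Let $\mu$ be the law of $X$; as before, its support has at least $m$ points. Let $f(x)=\E[Y\mid X=x]$. In this section $w\equiv1$, $H^m=H^m(0,1)$, and constants may depend on $\mu$ and on the penalty.

The penalty $\cE'$ is either $\int_0^1|g^{(m)}|^2dx$, or the square of any Hilbert norm on $H^m$ equivalent to the usual one. The first choice gives the smoothing spline. The second includes ridge regression with the Mat\'ern kernel of smoothness $m-1/2$. Let $\hat f_n$ minimize
\[
\frac1n\sum_{i=1}^n|Y_i-g(X_i)|^2+\lambda_n\cE'(g),\qquad g\in H^m .
\]

\begin{thm}\label{t:stat}
Let $\lambda_n\to0$, and let $\lambda_n\ge cn^{-\beta}$ for some $c>0$ and $\beta<2m/(2m+1)$. Then, almost surely, $\hat f_n(x)\to f(x)$ for $\mu$-almost every $x$.
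\end{thm}

We have not tried to find the best range of $\beta$. The stochastic part of the proof follows the standard operator method, see \cite{SZ}. It uses the following inequality (\cite{Pi}, see also \cite[Lemma 2]{SZ}). If $\zeta,\zeta_1,\zeta_2,\dots$ are independent and identically distributed in a separable Hilbert space, $\|\zeta\|\le b$ and $n\ge2$, then with probability at least $1-n^{-2}$
\begin{equation}\label{Pinelis}
\Bigl\|\frac1n\sum_{i=1}^n\zeta_i-\E\zeta\Bigr\|\le C\Bigl(\frac{b\log n}n+\Bigl(\frac{\E\|\zeta\|^2\log n}n\Bigr)^{1/2}\Bigr),
\end{equation}
where $C$ is an absolute constant.

\subsection{The bias}
Let $R'_tf$ minimize $\|f-g\|^2+t\cE'(g)$. We claim that $R'_tf\to f$ almost everywhere as $t\to0$.

For the first penalty $R'_tf=R_tf$ on $[0,1]$, because the minimizer on $\R$ satisfies $g^{(m)}=0$ outside $[0,1]$. So the claim is Theorem \ref{t:main}.

For the second penalty, the equations for the two minimizers give
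\[
\La R'_tf-R_tf,\phi\Ra=t\,\cE(R'_tf,R_t\phi)-t\,\cE'(R'_tf,R_t\phi),\qquad\phi\in L^2(\mu),
\]
where $\cE$ is now taken over $[0,1]$. For $t\le1$ we have $t\|R_t\phi\|_{H^m}^2\le C\|\phi\|^2$. Hence $\|R'_tf-R_tf\|^2\le Ct\cE'(R'_tf)$. By the spectral theorem,
\[
\int_0^\infty\bigl(t\cE'(R'_tf)+\|t\partial_tR'_tf\|^2+\|t\partial_tR_tf\|^2\bigr)\frac{dt}t\le C\|f\|^2 .
\]
So for almost every $x$ the integral in \eqref{Sob}, taken over $(0,1)$, is finite for $F(t)=R'_tf(x)-R_tf(x)$. Thus $R'_tf-R_tf\to0$ almost everywhere, and the claim follows from Theorem \ref{t:main}.

\subsection{The reproducing kernel}
For $\lambda\le1$ equip $H^m$ with the norm $\|g\|_\lambda^2=\|g\|^2+\lambda\cE'(g)$. Let $k_x$ be the reproducing kernel at $x$, and put $K_\lambda(x)=\|k_x\|_\lambda^2$. The function $K_\lambda$ decreases in $\lambda$, and
\begin{equation}\label{lev}
K_\lambda\le C/\lambda,\qquad\int K_\lambda\,d\mu\le C\lambda^{-1/(2m)} .
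\end{equation}
The first bound is the Sobolev embedding.

The integral in the second bound is $\|S\|_{HS}^2$, where $S$ is the embedding of $H^m$ into $L^2(\mu)$; note that $\|S\|\le1$. Split $[0,1]$ into $M=\lceil\lambda^{-1/(2m)}\rceil$ equal intervals, and let $Tg$ be the piecewise Taylor polynomial of $g$ of degree $m-1$. Then
\[
|g(x)-Tg(x)|^2\le CM^{1-2m}\lambda^{-1}\|g\|_\lambda^2,
\]
so $\|S-T\|_{HS}^2\le CM$. Let $\Pi$ be the orthogonal projection in $L^2(\mu)$ onto the piecewise polynomials. Then $\|\Pi S\|_{HS}^2\le mM$ and $(I-\Pi)S=(I-\Pi)(S-T)$. This proves \eqref{lev}.

Apply Chebyshev's inequality and the Borel--Cantelli lemma along $\lambda=2^{-j}$, and use monotonicity. We find that for every $\e>0$ and almost every $x$
\begin{equation}\label{levae}
K_\lambda(x)\le C(x,\e)\,\lambda^{-1/(2m)-\e},\qquad0<\lambda\le1 .
\end{equation}

\subsection{The stochastic error}
Put $\lambda=\lambda_n$, $g=R'_\lambda f$ and $e=\hat f_n-g$. Subtracting the equations for the two minimizers, we get $(I+\Delta)e=\xi$ in $(H^m,\|\cdot\|_\lambda)$, where
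\[
\Delta=\frac1n\sum_{i=1}^nk_{X_i}\otimes k_{X_i}-\E[k_X\otimes k_X],\qquad\xi=\frac1n\sum_{i=1}^n\zeta_i-\E\zeta ,
\]
and $\zeta=(Y-g(X))k_X$.

Since $\|g\|_\lambda\le\|f\|\le1$, the bounds \eqref{lev} give $\|\zeta\|_\lambda\le C/\lambda$ and $\E\|\zeta\|_\lambda^2\le C/\lambda$. They also give
\[
\|k_X\otimes k_X\|_{HS}\le C/\lambda,\qquad\E\|k_X\otimes k_X\|_{HS}^2\le C\lambda^{-1-1/(2m)} .
\]
By assumption, $n\lambda_n^{1+1/(2m)}$ is bounded below by a positive power of $n$. So by \eqref{Pinelis} and the Borel--Cantelli lemma, almost surely for all large $n$
\[
\|\Delta\|\le\frac12,\qquad\|e\|_\lambda^2\le4\|\xi\|_\lambda^2\le\frac{C\log n}{n\lambda}.
\]
In particular, $\hat f_n$ is then unique. Choose $\e$ so that $\beta(1+1/(2m)+\e)<1$. By \eqref{levae}, for almost every $x$
\[
|e(x)|^2\le K_\lambda(x)\|e\|_\lambda^2\le\frac{C(x,\e)\log n}{n\lambda_n^{1+1/(2m)+\e}}\longrightarrow0 .
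\]
Together with the convergence of $R'_{\lambda_n}f$, this proves Theorem \ref{t:stat}. \qed

\end{document}
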